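\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Growth of the Behrend function]{The growth of the Behrend function on the Hilbert scheme of points on $\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

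\begin{abstract}
We prove that the largest absolute value of the Behrend function on $\Hilb^n(\C^3)$ is $\exp(\Theta(n^{4/3}))$, and that every integer prime to $3$ of absolute value at most $\exp(n^{4/3-o(1)})$ is a value. The upper bound also holds for the Betti numbers of the Milnor fiber and for the orders of the monodromy eigenvalues. This extends Jiang's parity, cubic and quartic formulas to one formula valid at every point, with an explicit bound on the number of terms. The lower bound comes from homogeneous ideals whose Behrend values count the solutions of matrix equations.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$. Let $X_n=\Hilb^n(\C^3)$. This scheme is the critical locus of
\[
 f_n=\Tr(A[B,C])
\]
on the smooth variety $\mathcal M_n$ of cyclic quadruples $(A,B,C,v)\in\End(\C^n)^3\times\C^n$ modulo $\mathrm{GL}_n$. Its Behrend function $\nu_{X_n}\colon X_n\to\Z$ is the weight with which its points are counted in Donaldson--Thomas theory. By \cite{B},
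\begin{equation}\label{eq:behrend}
 \nu_{X_n}(P)=(-1)^n\bigl(1-\chi(F_P)\bigr),
\end{equation}
where $F_P$ is the Milnor fiber of $f_n$ at $P$.

Behrend--Fantechi \cite{BF} showed that the value at a monomial ideal is $(-1)^n$, and this was expected to hold everywhere. Jelisiejew--Kool--Schmiermann \cite{JKS} disproved it with a point of $X_{24}$ of value $-1$.

Jiang \cite{J} then studied $\nu_{X_n}$ through the local monodromy $T_P$ on $H^*(F_P,\Q)$. Let $r$ be the Hessian rank of $f_n$ at $P$. By \cite[Theorem 1.1]{J}, if $T_P^2$, $T_P^3$ or $T_P^4$ is unipotent, then $\nu_{X_n}(P)$ is respectively
\begin{equation}\label{eq:jiang}
 (-1)^{n+r},\qquad (-1)^n(1-3b_3),\qquad (-1)^{n+r}(1-4b_4),
\end{equation}
where $b_3$ and $b_4$ are Euler characteristics of a cubic and a quartic complement. He found the value $2$ on $X_9$ and the value $3$ on $X_{12}$, and asked for a bound on the unipotency order for fixed $n$ \cite[Remark 1.2]{J}.

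Disjoint unions of these examples give values of size $e^{cn}$. Milnor's bound on Betti numbers, applied directly to the trace polynomial, gives $|\nu_{X_n}|\le e^{Cn^2}$. In this paper we determine the correct exponent, which is $4/3$.

\subsection{Main result}
Let $K$ be the tangent space of $X_n$ at $P$, which is the kernel of the Hessian. Choose local coordinates $(u,v)$ with $K=\{v=0\}$, and let $g(u)$ be the restriction of $f_n$ to the smooth germ $\{\partial f_n/\partial v=0\}$. Then $g$ has order at least $3$. By the splitting lemma $f_n$ is isomorphic near $P$ to $g(u)+q(v)$, with $q$ a nondegenerate quadratic form of rank $r$. For $d\ge1$ put
\[
 \mathcal X_d=\bigl\{(u_1,\dots,u_d)\in K^d:\ g(u_1t+\dots+u_dt^d)=t^d \bmod t^{d+1}\bigr\}.
\]
Let $\mathcal X_d^\circ$ be the subset where $\gcd\{i:u_i\neq0\}=1$. The group $\mu_d$ acts freely on it by rescaling $t$. Define
\[
 b_d=\chi(\mathcal X_d^\circ/\mu_d),
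\]
so that $b_1=b_2=0$. Finally set
\[
 D_n=\lfloor 9n^{1/3}\rfloor,\qquad
 \tau_n=\binom{D_n+3}{2}\binom{D_n+2}{2}=O(n^{4/3}),\qquad
 \beta_n=3\cdot25^{\tau_n}.
\]

\begin{theorem}\label{thm:formula}
Let $P$ be any point of $X_n$.
\begin{enumerate}
\item For every $m\ge1$, the Lefschetz number of $T_P^m$ is
\[
 L(T_P^m)=1-(-1)^{r(m+1)}\Bigl(1-\sum_{d\mid m}d\,b_d\Bigr).
\]
\item We have $\dim\widetilde H^*(F_P,\Q)\le\beta_n$, and every eigenvalue of $T_P$ has order at most $2\beta_n^2$. Hence $T_P^m$ is unipotent for $m=\operatorname{lcm}(1,\dots,2\beta_n^2)$.
\item With no hypothesis on the monodromy,
\[
 \nu_{X_n}(P)=(-1)^{n+r}\Bigl(1-\sum_{d=3}^{2\beta_n^2}d\,b_d\Bigr).
\]
\end{enumerate}
\end{theorem}

The cases $m=2,3,4$ of (1) are the Lefschetz numbers of \cite[Theorem 1.1]{J}, so our $b_3,b_4$ are those of \eqref{eq:jiang}. Part (1) is a rearrangement of the Denef--Loeser trace formula \cite{DL}, which \cite[Theorem 3.2]{J} expresses through matrix jets for every $m$. The new content is the bound in (2), which answers Jiang's question effectively. The next theorem shows that the bound on the cohomology has the right exponent, already for the Behrend function.

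\begin{theorem}\label{thm:growth}
There are constants $c,C>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item We have
\[
 e^{cn^{4/3}}\ \le\ \max_{P\in X_n}|\nu_{X_n}(P)|\ \le\
 \max_{P\in X_n}\dim\widetilde H^*(F_P,\Q)\ \le\ e^{Cn^{4/3}}.
\]
\item Every integer $k$ prime to $3$ with
\[
 \log|k|\le n^{4/3}e^{-C\sqrt{\log n}}
\]
is a value of $\nu_{X_n}$.
\end{enumerate}
\end{theorem}

The dimension of $X_n$ and its largest tangent dimension also have order $n^{4/3}$, see \cite{BI}, \cite{RS}. These dimensions alone bound the Behrend function neither from above nor from below.

To produce values we evaluate $b_3$ exactly on a large class of homogeneous ideals. A \emph{matrix system of size $\rho$ and complexity $s$} has at most $s$ unknown $\rho\times\rho$ matrices $U_i$ and at most $s$ equations. Each equation sets to zero a sum of at most $s$ terms of the forms
\[
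 A,\qquad AU_iB,\qquad AU_iBU_{i'}C,
\]
with arbitrary constant $\rho\times\rho$ matrices $A,B,C$.

\begin{theorem}\label{thm:systems}
Let $\Sigma$ be the solution set of a matrix system of size $\rho$ and complexity $s$, and let $j\in\{1,2,3\}$. There is a homogeneous ideal $I\subset\C[x,y,z]$ of colength $n=O(s^{27}\rho^{3/2})$ such that
\[
 (-1)^n\nu_{X_n}(I)=9\chi(\Sigma)+(-2)^j-3 .
\]
\end{theorem}

Encoding equations in a moduli space is the idea behind Murphy's law \cite{V}, \cite{Je}. Here the size of the encoding matters: $\rho^2$ scalar unknowns cost only $\rho^{3/2}$ points.

\begin{remark}
We do not determine the best constants in Theorem \ref{thm:growth}(1), and we do not prove that the bound on the orders of eigenvalues is sharp. In Theorem \ref{thm:growth}(2) we do not know whether the factor $e^{-C\sqrt{\log n}}$ can be replaced by a constant. The restriction to integers prime to $3$ comes from the method, since $(-1)^n\nu_{X_n}\equiv1\pmod 3$ at every homogeneous ideal.
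\end{remark}

\subsection{Convention}
We write $S=\C[x,y,z]$, with the standard grading, and $\mathfrak m=(x,y,z)$. The Euler characteristic $\chi$ of a scheme is that of its reduced space. The empty space has reduced cohomology $\Q$ in degree $-1$. All implied constants are absolute.

\subsection{Outline}
Section \ref{sec:trace} treats the trace formula. In \S\ref{sec:local} we reduce every germ of $f_n$ to a cubic form in $\tau_n$ variables, and \S\ref{sec:proof} deduces Theorem \ref{thm:formula}. In \S\ref{sec:torus} we study the Behrend values of homogeneous ideals through graded modules. Theorems \ref{thm:systems} and \ref{thm:growth} are proved in \S\ref{sec:systems} and \S\ref{sec:values}.

\section{The trace formula}\label{sec:trace}

In this section we relate the integers $b_d$ to the monodromy $T_g$ on the Milnor fiber $F_g$ of $g$. The Thom--Sebastiani theorem \cite{Sa} gives
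\begin{equation}\label{eq:TS}
 \widetilde H^i(F_P,\Q)\simeq\widetilde H^{i-r}(F_g,\Q),\qquad T_P=(-1)^rT_g .
\end{equation}
Put $\beta(P)=\dim\widetilde H^*(F_P,\Q)$. By the same theorem, this number does not change if we add free variables to the germ, or a nondegenerate quadratic form in new variables.

\begin{proposition}\label{prop:trace}
For every $m\ge1$ we have $L(T_g^m)=\sum_{d\mid m}d\,b_d$. If $\beta\ge\max(1,\beta(P))$, then all eigenvalues of $T_P$ and $T_g$ have order at most $2\beta^2$, and $b_d=0$ for $d>2\beta^2$.
\end{proposition}
\begin{proof}
The theorem of Denef--Loeser \cite{DL} says that $L(T_g^m)=\chi(\mathcal X_m)$. For a jet in $\mathcal X_m$, the number $a=\gcd\{i:u_i\ne0\}$ divides $m$. Taking $t^a$ as the new parameter identifies the jets having a given $a$ with $\mathcal X^\circ_{m/a}$. This proves the formula.

The eigenvalues are roots of unity, and the monodromy is defined over $\Q$. So if one eigenvalue has order $k$, all $\varphi(k)$ primitive $k$th roots occur. Hence $\sqrt{k/2}\le\varphi(k)\le\beta$.

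Let $\epsilon_k$ be the alternating multiplicity of a primitive $k$th root in $H^*(F_g,\C)$. The sum of the $m$th powers of the primitive $k$th roots is $\sum_{d\mid\gcd(k,m)}d\,\mu(k/d)$. Comparing the two expressions for $L(T_g^m)$ gives $b_d=\sum_{k:\,d\mid k}\mu(k/d)\epsilon_k$, which vanishes for $d>2\beta^2$.
\end{proof}

\section{The local model of $X_n$}\label{sec:local}

In this section we move an arbitrary point of $X_n$ close to a power of $\mathfrak m$ of colength $O(n)$, without changing $\beta(P)$.

\subsection{Interpolation after an automorphism}
Let $\mathcal G$ be the group of automorphisms of $\C^3$ generated by the diagonal torus and the shears $x_i\mapsto x_i+\varepsilon x_{i'}^2$ with $i\ne i'$. These generators lift to $\mathcal M_n$. The torus multiplies $f_n$ by a constant. A shear preserves $f_n$, since $\Tr(B^2[B,C])=0$. Therefore $\beta(P)$ is constant on $\mathcal G$-orbits.

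\begin{lemma}\label{lem:interp}
Every $\mathcal G$-orbit in $X_n$ contains an ideal $I$ such that $S_{\le D_n}\to S/I$ is surjective.
\end{lemma}
\begin{proof}
The condition on $I$ is open. So the union $\mathcal B$ of the orbits with no such ideal is closed and $\mathcal G$-stable. Suppose it is nonempty. Initial ideals are limits under the torus, so $\mathcal B$ contains the initial ideals of its members. Choose a monomial ideal $I\in\mathcal B$ whose set $E$ of standard monomials has the smallest sum of degrees.

We claim that $wy^2\in E$ implies $wx\in E$, for every monomial $w$. Suppose instead that $wx\in I$. Use $x+\varepsilon y^2,y,z$ as generators of $S/I$; this defines an ideal $I_\varepsilon\in\mathcal B$. Evaluated at the new generators, $wx$ equals $\varepsilon(a\,wy^2+O(\varepsilon))$, where $a\ge1$ is the exponent of $x$ in $wx$. So for small $\varepsilon\ne0$, replacing $wy^2$ by $wx$ in $E$ gives a basis of $S/I_\varepsilon$ with a smaller sum of degrees. The standard monomials for a degree-compatible term order minimize this sum among monomial bases. Thus an initial ideal of $I_\varepsilon$ contradicts the choice of $I$. The same argument applies to every ordered pair of variables.

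Since $I\in\mathcal B$, the set $E$ contains a monomial of degree $D_n+1$. After permuting the variables, $y^l\in E$ for some $l\ge(D_n+1)/3$. By the claim, $E$ contains every $x^ay^bz^c$ with $2a+b+2c\le l$. The number of these monomials is at least the volume $l^3/24$ of this simplex. Hence $n\ge(D_n+1)^3/648>n$, a contradiction.
\end{proof}

\subsection{Reduction to a cubic form}

\begin{proposition}\label{prop:cubic}
There is a cubic form $\Phi$ in $\tau_n$ variables with the following property. For each $P\in X_n$, the number $\beta(P)$ is the dimension of the reduced Milnor cohomology of $\Phi$ at one of its critical points.
\end{proposition}
\begin{proof}
First, $\beta(P)$ does not change when we add a reduced point whose first coordinate differs from those of the support. Indeed, near the new triple we may conjugate the first matrix to the form $\diag(A,a)$, with $A-a$ invertible. Let $b,c$ be the off-diagonal columns of the other two matrices, and $b',c'$ their off-diagonal rows. The potential becomes
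\[
 \Tr(A[B,C])+c'(A-a)b-b'(A-a)c .
\]
In the coordinates $(A-a)b$, $(A-a)c$, $b'$, $c'$, the last two terms are a nondegenerate quadratic form.

Write $D=D_n$. By Lemma \ref{lem:interp} we may assume that $P=[I]$ with $S_{\le D}\to S/I$ surjective. If this map has a kernel, add a general point. Some element of the kernel is nonzero there, so surjectivity is preserved. Repeating this, we reach $S_{\le D}\simeq S/I$. The top-degree forms of $I$ now generate $\mathfrak m^{D+1}$. So scaling moves $[I]$ arbitrarily close to $P_0=[\mathfrak m^{D+1}]$.

The tangent space at $P_0$ is $\Hom_\C(S_{D+1},S_D)$, see \cite[\S1]{RS}. It has dimension $\tau_n$ and pure weight one under scaling, while the potential has weight three. If we use homogeneous local coordinates at $P_0$, the function $g$ there has weight three, so it is a cubic form $\Phi$. Near $P_0$ the potential is isomorphic to $\Phi+q$, and the assertion follows.
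\end{proof}

\section{The proof of Theorem \ref{thm:formula}}\label{sec:proof}

By \eqref{eq:TS} we have $1-L(T_P^m)=(-1)^{r+rm}(1-L(T_g^m))$. So (1) follows from Proposition \ref{prop:trace}.

For (2) we use Milnor's theorem \cite{Mi}: a real algebraic subset of $\mathbb R^l$ defined in degrees at most $3$ has total Betti number at most $3\cdot5^{l-1}$. The Milnor fiber $\{\Phi=\eta,\ |u-u_0|\le\varepsilon\}$ is a retract of
\[
 \{(u,w)\in\C^{\tau_n}\times\mathbb R:\ \Phi(u)=\eta,\ |u-u_0|^2+w^2=\varepsilon^2\}.
\]
Proposition \ref{prop:cubic} therefore gives $\beta(P)\le3\cdot5^{2\tau_n}=\beta_n$. The orders are then bounded by Proposition \ref{prop:trace}.

For (3) take $m=\operatorname{lcm}(1,\dots,2\beta_n^2)$ in (1). This number is even, $L(T_P^m)=\chi(F_P)$, and $b_d=0$ for $d>2\beta_n^2$. Now apply \eqref{eq:behrend}. \qed

\section{Torus actions and graded modules}\label{sec:torus}

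In this section we attach an integer to each graded module of finite length, and realize it as the Behrend value of a homogeneous ideal of controlled colength.

\subsection{Euler characteristics of level sets}
For a regular function $c$ on a variety $Y$, put
\[
 e(Y,c)=\chi(c^{-1}(0))-\chi(c^{-1}(1)).
\]
We use four standard rules; compare \cite{BBS}.
\begin{enumerate}
\item[(E1)] $e$ is additive over strata, and unchanged by pullback along a surjective linear map.
\item[(E2)] If a torus acts on $Y$ preserving $c$, we may replace $Y$ by the fixed locus.
\item[(E3)] $e(Y\times\C^l,\ c+\sum H_iq_i)=e(\{q_1=\dots=q_l=0\},c)$, where $c,q_i$ are functions on $Y$ and $H_i$ are the coordinates on $\C^l$.
\item[(E4)] If each $c_i$ has weight three for a $\C^*$-action on $Y_i$, then $e(Y_1\times Y_2,c_1+c_2)=e(Y_1,c_1)\,e(Y_2,c_2)$.
\end{enumerate}
For (E3), over a point with some $q_i\ne0$ both level sets are affine hyperplanes, and they cancel. For (E4), let $z_i$ and $o_i$ be the Euler characteristics of the zero level and of any nonzero level of $c_i$. The two levels of $c_1+c_2$ have Euler characteristics $z_1z_2$ and $z_1o_2+o_1z_2-o_1o_2$.

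\subsection{The cubic of a graded module}
Let $M$ be a graded $S$-module of finite length. Let $Z(M)$ be the space of triples $\xi=(\xi_x,\xi_y,\xi_z)$ of \emph{degree-preserving} linear operators on $M$ such that
\begin{equation}\label{eq:cocycle}
 [x,\xi_y]=[y,\xi_x],\qquad [y,\xi_z]=[z,\xi_y],\qquad [z,\xi_x]=[x,\xi_z].
\end{equation}
These are the Koszul cocycles for $\Ext^1_S(M,M)_{-1}$. Equivalently, the operators $x+\varepsilon\xi_x$, $y+\varepsilon\xi_y$, $z+\varepsilon\xi_z$ define a graded deformation $M_\xi$ over $\C[\varepsilon]$, where $\varepsilon^2=0$ and $\deg\varepsilon=1$. The coboundaries are the triples $([x,h],[y,h],[z,h])$ with $h$ of degree $-1$. Set
\[
 c(\xi)=\Tr(\xi_x[\xi_y,\xi_z]),\qquad e(M)=e(Z(M),c).
\]
Adding a coboundary to $\xi\in Z(M)$ does not change $c(\xi)$. To see this, let $\theta=(x,y,z)$ and expand $c(\theta+\xi)=q(\xi)+c(\xi)$ on all triples of operators. Here $q$ is a quadratic form whose kernel is defined by \eqref{eq:cocycle}. Invariance under conjugation gives $dc_\xi([h,\theta])+dq_\xi([h,\xi])=0$, and $dq_\xi=0$ for a cocycle $\xi$.

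\begin{proposition}\label{prop:homog}
If $I$ is a homogeneous ideal of colength $n$, then $(-1)^n\nu_{X_n}(I)=e(S/I)$. If $I$ is monomial, this number is $1$.
\end{proposition}
\begin{proof}
Scaling fixes $P=[I]$ and gives $f_n$ weight three, so $T_P^3=1$ \cite[Proposition 5.1]{J}. By \cite[Theorem 1.1(2)]{J}, $\chi(F_P)$ is then the Euler characteristic of $\{c=1\}$ in the space of all solutions of \eqref{eq:cocycle}, with no condition on degrees. Conjugation by the grading torus preserves this space and $c$, and its fixed subspace is $Z(S/I)$. The cone $\{c=0\}$ has Euler characteristic $1$, so the first claim follows from \eqref{eq:behrend} and (E2). The second is the result of \cite{BF}.
\end{proof}

\subsection{Extensions}
Let $0\to Q\to M\to N\to0$ be an exact sequence of graded modules of finite length. We say that $(\xi,\eta)\in Z(N)\oplus Z(Q)$ \emph{lifts} if it is induced by a cocycle of $M$ that preserves $Q$. Such cocycles form a subspace $Z'\subset Z(M)$, and the pairs that lift form a subspace $Z''$.

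\begin{lemma}\label{lem:ext}
Suppose $\Ext^2(N,Q)_{-2}=0$. Then $Z(M)$ is spanned by $Z'$ and the coboundaries, and
\[
 e(M)=e\bigl(Z'',c(\xi)+c(\eta)\bigr).
\]
If also $\Ext^2(N,Q)_{-1}=0$, then $e(M)=e(N)e(Q)$.
\end{lemma}
\begin{proof}
In the Koszul complex of $(M,M)$, the cochains preserving $Q$ form a subcomplex whose quotient is the Koszul complex of $(Q,N)$. The trace pairing identifies $\Ext^1(Q,N)_{-1}$ with the dual of $\Ext^2(N,Q)_{-2}$, so it vanishes. This proves the first claim. The operators in $Z'$ are block triangular, so $c=c(\xi)+c(\eta)$ on $Z'$, and (E1) gives the formula.

The same subcomplex maps onto the sum of the complexes of $(N,N)$ and $(Q,Q)$, with kernel the complex of $(N,Q)$. So every pair lifts when $\Ext^2(N,Q)_{-1}=0$, and (E4) applies.
\end{proof}

\subsection{From modules to ideals}

\begin{proposition}\label{prop:ideal}
Let $M\neq0$ be a graded module of finite length in degrees $0,\dots,l$. There is a homogeneous ideal $I$ of colength
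$n=O\bigl((l+3)^3(\dim M)^{3/2}\bigr)$ with $(-1)^n\nu_{X_n}(I)=e(M)$.
\end{proposition}
\begin{proof}
Put $L=l+3$ and $\mathfrak n=(x^L,y^L,z^L)$. Let $d\geq1$ be minimal with $\binom{d+2}2\ge\dim M$, and let $w_i$ be the $\binom{d+2}2$ monomial generators of $\mathfrak n^d$. Choose homogeneous generators $m_i$ of $M$ with the same index set, some possibly zero, of degrees $l_i\in[0,l]$. Put
\[
 J=(x^{l_i}w_i)_i+\mathfrak n^{d+1},\qquad Q=M(-Ld).
\]
The least common multiple of two of the listed monomial generators of $J$ lies in $\mathfrak n^{d+1}$. So the relations among them are generated in degrees at least $Ld+L$, whereas $Q$ vanishes in degrees above $Ld+L-3$. This has two consequences. The assignment $x^{l_i}w_i\mapsto m_i$, $\mathfrak n^{d+1}\mapsto0$ defines a surjection $J\to Q$. Also $\Ext^2(S/J,Q)_i=0$ for $i\ge-2$.

Let $I$ be the kernel of $J\to Q$. Then $S/I$ is an extension of $S/J$ by $Q$. Since $J$ is monomial, Lemma \ref{lem:ext} and Proposition \ref{prop:homog} give $(-1)^n\nu_{X_n}(I)=e(S/J)e(M)=e(M)$. Finally $I\supset\mathfrak n^{d+1}$, so $n\le L^3\binom{d+3}3$.
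\end{proof}

\section{Ideals from matrix equations}\label{sec:systems}

In this section we prove Theorem \ref{thm:systems}. We build a module from three parts. The first imposes an equation $[F,G]=0$ on two matrices. The second imposes linear conditions on $F$ and on $G$. The third detects whether a given entry is zero, which allows inhomogeneous equations.

Fix a vector space $V$ and an integer $k\ge1$. Put
\[
 \delta=4k+4,\qquad u_i=x^{4(k-i)}z^{4(i+1)}\quad(0\le i\le k),\qquad R=S/(y,u_0,\dots,u_k).
\]

\subsection{A module for the commutator}
Put $h=\delta+3$. Let $R'$ be the quotient of $R$ by $z\,\mathfrak m^{h-1}+\mathfrak m^{h+1}$. It agrees with $R$ in degrees at most $\delta+2$, and $R'_h=\C x^h$. For a graded module $M$, let $M^\dagger$ be its dual, graded by $M^\dagger_i=(M_{2h+2-i})^*$, with the actions of $y$ and $z$ exchanged. Transposing and exchanging each change the sign of $c$. So $Z(M^\dagger)\simeq Z(M)$, compatibly with $c$.

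Define
\[
 N=(R'\oplus\C\oplus R'^\dagger)\otimes V,
\]
where $\C$ lies in degree $h+1$. On $N_h\to N_{h+1}\to N_{h+2}$, which are three copies of $V$, let $x$ act as the identity and $y,z$ as zero. The three operators commute, because $y$ and $z$ also vanish on $N_{h-1}$ and $N_{h+2}$. The module $N^\dagger$ is the same construction for $V^*$. For $\xi\in Z(N)$ put
\[
 F=\xi_y|_{N_0},\qquad G=\xi_z|_{N_{2h+2}},\qquad F,G\in\End V.
\]

\begin{lemma}\label{lem:core}
There is a decomposition $Z(N)=(\End V)^3\oplus Z_1$, with coordinates $(F,G,H,\zeta)$, in which
\[
 c=\Tr(H[F,G])+c_1(F,G,\zeta),\qquad c_1(F,G,0)=0.
\]
A torus acts linearly on $Z_1$, with no nonzero fixed vector, and preserves $c_1$.
\end{lemma}
\begin{proof}
Since $y$ kills $N_{\le h+1}$, equations \eqref{eq:cocycle} say that $\xi_y$ commutes with $x$ and $z$ there. As $N_0$ generates $N$ up to degree $h+2$, we get $\xi_y=1\otimes F$ in degrees at most $h+2$. Dually $\xi_z=1\otimes G$ in degrees at least $h$.

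The triple $(0,1\otimes F,1\otimes G)$ is a cocycle for all $F,G$. After subtracting it, three independent pieces remain:
\begin{itemize}
\item a pair $(\zeta_x,\zeta_z)$ on $N_{\le h}$, with $[x,\zeta_z]=[z,\zeta_x]$ and $\zeta_z|_{N_h}=0$;
\item an arbitrary operator $H=\xi_x|_{N_{h+1}}$;
\item a pair $(\zeta'_x,\zeta'_y)$ on $N_{\ge h+2}$, subject to the dual conditions.
\end{itemize}
Let $Z_1$ consist of the two pairs. Add to $H$ the partial traces of $\zeta_x$ and $\zeta_x'$, which lie in $\End V$. Then
\[
 c=\Tr(H[F,G])+\Tr(\zeta_x[F,\zeta_z])+\Tr(\zeta'_x[\zeta'_y,G]).
\]
Let $\sigma_\lambda$ multiply $x^az^b\otimes V$ by $\lambda^{a-b}$. The action
\[
 (\zeta_x,\zeta_z)\longmapsto(\lambda^{-1}\sigma_\lambda\zeta_x\sigma_\lambda^{-1},\ \lambda\,\sigma_\lambda\zeta_z\sigma_\lambda^{-1})
\]
preserves the conditions and the cubic. The operator $\sigma_{-1}$ is a scalar in each degree, so $\lambda=-1$ acts as $-1$. Hence no nonzero pair is fixed. A second copy of $\C^*$ acts in the same way on the dual pair.
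\end{proof}

\subsection{Imposing linear conditions}

\begin{lemma}\label{lem:attach}
Let $N'$ be a graded module of finite length that agrees with $R\otimes V$ in degrees at most $\delta+2$. Let $Q$ be a module in degrees $\delta,\delta+1$, and let $a_0,\dots,a_k\colon V\to Q_\delta$ satisfy $ya_i=0$. Then $\Ext^2(N',Q)_{-2}=0$. There is an extension of $N'$ by $Q$ for which $(\xi,\eta)\in Z(N')\oplus Z(Q)$ lifts if and only if
\begin{equation}\label{eq:attach}
 \eta_y\,a_i=a_iF\quad(0\le i\le k),\qquad\text{where }F=\xi_y|_{N'_0}.
\end{equation}
\end{lemma}
\begin{proof}
The syzygies of $(y,u_0,\dots,u_k)$ are generated by the Koszul syzygies between $y$ and the $u_i$, of degree $\delta+1$, and by syzygies of degree $\delta+4$. By the Koszul complex, $\operatorname{Tor}_2(N',\C)$ in degrees at most $\delta+3$ depends only on $N'_{\le\delta+2}$. So it vanishes in degrees $\delta+2$ and $\delta+3$, which gives $\Ext^2(N',Q)_{-2}=0$.

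A homomorphism from the relation module of $N'$ to $Q$ defines an extension. We take
\[
 y\otimes v\mapsto0,\qquad u_i\otimes v\mapsto a_iv,
\]
and send the minimal relations of higher degree to zero. This is well defined because $ya_i=0$.

The pair $(\xi,\eta)$ lifts exactly when this homomorphism lifts to one from the relation module of $N'_\xi$ to $Q_\eta$. As $Q_\eta$ lives in degrees $\delta,\dots,\delta+2$, only degrees at most $\delta+2$ matter. In these degrees the relations of $N'_\xi$ are generated by the images of endomorphisms
\[
 \phi=y-\varepsilon F,\qquad \phi_i=u_i-\varepsilon h_i
\]
of $S[\varepsilon]\otimes V$, for some $h_i\in S_{\delta-1}\otimes\End V$. We have $\phi\phi_i=\phi_i\phi$ since $\varepsilon^2=0$. These identities lift the Koszul syzygies, so by flatness they generate the syzygies in this range.

For degree reasons a lifted homomorphism must send $\phi(v)$ to $0$ and $\phi_i(v)$ to $a_iv$. It respects the syzygies if and only if
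$(y+\varepsilon\eta_y)a_iv-\varepsilon a_iFv=0$. This is \eqref{eq:attach}.
\end{proof}

We say that $\mathfrak a\subset\End V$ is \emph{$k$-definable} if there is a subspace $E\subset V^k$ with $\mathfrak a=\{F:F^{\oplus k}E\subset E\}$. An intersection of a $k$-definable and a $k'$-definable set is $(k+k')$-definable. The transpose of a $k$-definable set is $k$-definable, by taking the annihilator of $E$.

\begin{lemma}\label{lem:definable}
Let $\pi\in\End V$ be idempotent. Let $\mathcal N$ be cut out of $\{F:F\pi=0,\ \pi F=F\}$ by $m$ conditions $B_iFC_i=0$. Then $\C\cdot1+\C\pi+\mathcal N$ is $(m+8)$-definable.
\end{lemma}
\begin{proof}
Put $V^+=\im\pi$. A full matrix algebra has two generators. Take the graphs in $V^2$ of two generators of $\End V^+$, and the preimages in $V^2$ of the graphs of two generators of $\End(V/V^+)$. An operator $F$ preserves these four subspaces exactly when it preserves $V^+$ and is scalar on $V^+$ and on $V/V^+$. This means $F=\lambda+t\pi+F_0$ with $F_0\pi=0$ and $\pi F_0=F_0$. Such an $F$ preserves
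$(1-\pi)(\im C_i)\oplus(V^+\cap\ker B_i)$ if and only if $B_iF_0C_i=0$.
\end{proof}

\subsection{A module of length six}
Let $\Delta$ have basis $v_{-1},v_0,v_1,v_2$ in degree $\delta$ and $w_0,w_1$ in degree $\delta+1$, with
\[
 xv_i=w_{i+1},\qquad yv_i=w_i,\qquad zv_i=w_{i-1},
\]
where $w_i=0$ for $i\ne0,1$. Note that $y$ kills $v_{-1}$ and $v_2$. Let $\sigma_\lambda$ multiply $v_i$ and $w_i$ by $\lambda^i$. Then $\C^*$ acts on $Z(\Delta)$, preserving $c$, by
\begin{equation}\label{eq:torus}
 \eta\longmapsto\sigma_\lambda(\lambda^{-1}\eta_x,\ \eta_y,\ \lambda\eta_z)\sigma_\lambda^{-1}.
\end{equation}
This is the torus used for the length-nine example in \cite{J}. Consider the fixed cocycles with $\eta_yv_{-1}=tv_{-1}$ and $\eta_yv_2=0$. Let $Y_0$ be the set of those with $t=0$, and $Y_1$ the set of those with $t\ne0$.

\begin{lemma}\label{lem:six}
$e(Y_0,c)=1$ and $e(Y_1,c)=-3$.
\end{lemma}
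\begin{proof}
A fixed triple has the form
\begin{gather*}
 \eta_yv_i=\alpha_iv_i,\qquad \eta_xv_i=p_iv_{i+1},\qquad \eta_zv_{i+1}=q_iv_i,\\
 \eta_yw_i=\gamma_iw_i,\qquad \eta_xw_0=pw_1,\qquad \eta_zw_1=qw_0,
\end{gather*}
with all other entries zero. Equations \eqref{eq:cocycle} read
\begin{align*}
 p_{-1}&=\alpha_{-1}-\gamma_0,& p_0&=p+\alpha_0-\gamma_1,& p_1&=p+q_0,\\
 q_1&=\alpha_2-\gamma_1,& q_0&=q+\alpha_1-\gamma_0,& q_{-1}&=q+p_0,
\end{align*}
and the cubic is $\sum_{i=-1}^1p_iq_i(\alpha_i-\alpha_{i+1})+pq(\gamma_0-\gamma_1)$. We have $\alpha_{-1}=t$ and $\alpha_2=0$. Using the coboundaries of $w_0\mapsto v_0$ and $w_1\mapsto v_1$, we may set $\alpha_0=\alpha_1=0$. This leaves
\[
 c=t(t-\gamma_0)(p+q-\gamma_1)+pq(\gamma_0-\gamma_1).
\]
Apply (E3) to the variable $\gamma_1$. It imposes $t(t-\gamma_0)+pq=0$.

For $t=0$ we are left with the zero function on the cone $\{pq=0\}$, so $e=1$. For $t\ne0$ we get $\gamma_0=t+pq/t$. Writing $p=tp'$ and $q=tq'$, the function becomes
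\[
 t^3\,p'(1-p')\,q'(1-q')\qquad\text{on }\C^*\times\C^2.
\]
Its zero level has a factor $\C^*$, so it contributes $0$. Its level $1$ is a threefold cover of $(\C\setminus\{0,1\})^2$, which has Euler characteristic $1$. Hence $e=-3$.
\end{proof}

\subsection{A normal form for matrix systems}

\begin{lemma}\label{lem:normal}
The solution set of a system of size $\rho$ and complexity $s$ is isomorphic to $\{U\in\mathcal A:U^2=0\}$. Here $\mathcal A\subset\End W$ is a nonempty affine subspace, $\dim W=O(s^2\rho)$, and $\mathcal A$ is defined by $O(s^4)$ conditions of the form $BUC=D$.
\end{lemma}
\begin{proof}
Write each term as a product of a left and a right factor: $A\cdot1$, $(AU_iB)\cdot1$ or $(AU_iB)\cdot(U_{i'}C)$. Add the trivial equations $U_i\cdot0=0$. Let $W=W_0\oplus W_1\oplus W_2$, where $W_0$ and $W_2$ have one summand $\C^\rho$ for each equation and $W_1$ has one for each term. Let $U$ have the left factors as its blocks $W_1\to W_0$ and the right factors as its blocks $W_2\to W_1$, each joining a term to its equation. All other blocks are zero. Then $U^2=0$ is the given system.

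The map $(U_i)\mapsto U$ is affine and injective. Let $\mathcal A$ be its image. Fixing a constant block is one condition of the stated form. The block $U_i$ is alone in its block row and block column. So the condition that another block $U'$ equals $AU_iB$ can be written on a submatrix of $U$ as
\[
 \begin{pmatrix}1&-A\end{pmatrix}\begin{pmatrix}U'&0\\0&U_i\end{pmatrix}\begin{pmatrix}1\\B\end{pmatrix}=0 .
\]
There are $O(s^4)$ blocks in all.
\end{proof}

\subsection{The proof of Theorem \ref{thm:systems}}
Put $\Sigma$ in the form of Lemma \ref{lem:normal}, and write $\mathcal A=A+\mathcal L$ with $\mathcal L$ linear. We proceed in three steps.

\subsubsection{Two spaces of matrices}
Let $V=W^2\oplus W^3\oplus(\C^2)^j\oplus\C^2$, and fix a nondiagonal idempotent $\pi_0\in\End\C^2$. For scalars $t=t_1,t_2,\dots,t_j,t'$ and for $U\in tA+\mathcal L$, $U'\in t'A+\mathcal L$, put
\begin{align*}
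 F&=\begin{pmatrix}t&U\\0&0\end{pmatrix}\oplus
 \begin{pmatrix}t&U&0\\0&0&0\\0&0&0\end{pmatrix}\oplus
 \bigoplus_{i=1}^j\diag(t_i,0)\oplus0,\\
 G&=\begin{pmatrix}t'&U'\\0&0\end{pmatrix}\oplus
 \begin{pmatrix}t'&0&0\\0&t'&U'\\0&0&0\end{pmatrix}\oplus
 \Bigl(0\oplus\bigoplus_{i=2}^jt'\pi_0\Bigr)\oplus\diag(t',0).
\end{align*}
Multiplying out, $[F,G]=0$ is equivalent to
\begin{equation}\label{eq:commute}
 tU'=t'U,\qquad UU'=0,\qquad t_it'=0\quad(2\le i\le j).
\end{equation}
Let $\mathfrak a$ be spanned by the identity and all such $F$, and $\mathfrak b$ by the identity and all such $G$.

The matrix $G$ with $t'=1$, $U'=A$ is an idempotent $\pi$. The matrices $G$ with $t'=0$ form a space $\mathcal N$ as in Lemma \ref{lem:definable}, with $m=O(s^4)$; the equality of the two blocks $U'$ is expressed as in Lemma \ref{lem:normal}. The same description applies to $\mathfrak a$ after splitting off the $j-1$ lines that carry $t_2,\dots,t_j$. That splitting is imposed by $j$ invariant subspaces. So $\mathfrak a$ and $\mathfrak b$ are $k$-definable for some $k=O(s^4)$. We use this $k$ to define $N$.

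\subsubsection{The module}
Let $E\subset V^k$ define $\mathfrak a$. Put $Q=(V^k/E)\oplus\Delta^{\oplus j}$, where $V^k/E$ lies in degree $\delta$ and is killed by $\mathfrak m$. Let $(a_1,\dots,a_k)$ be the projection $V^k\to V^k/E$. Let $a_0$ be the projection of $V$ to $(\C^2)^j$, with the $i$th summand identified with $\langle v_{-1},v_2\rangle$ in the $i$th copy of $\Delta$. Lemma \ref{lem:attach} gives an extension $M'$ of $N$ by $Q$.

The module $M'^\dagger$ agrees with $R\otimes V^*$ in degrees at most $\delta+2$. We apply Lemma \ref{lem:attach} to it in the same way, using the transpose of $\mathfrak b$ and one copy of $\Delta$, attached to the last summand $\C^2$. Call these data $Q'$ and $a_i'$, and let $M$ be the resulting extension of $M'^\dagger$ by $Q'$.

The module $M$ lies in degrees $0,\dots,2h+2=O(k)$, and $\dim M=O(k^2\dim W)$. Proposition \ref{prop:ideal} gives a homogeneous ideal with $(-1)^n\nu_{X_n}(I)=e(M)$ and
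\[
 n=O\bigl(k^6(\dim W)^{3/2}\bigr)=O(s^{27}\rho^{3/2}).
\]

\subsubsection{The calculation of $e(M)$}
Apply Lemma \ref{lem:ext} to both extensions. The lifting condition for the second involves a cocycle of $M'$ only through $G$, which vanishes on coboundaries. Hence $e(M)$ is the value of $e$ for $c(\xi)+c(\eta)+c(\eta')$ on
\[
 \bigl\{(\xi,\eta,\eta')\in Z(N)\oplus Z(Q)\oplus Z(Q'):\
 \eta_ya_i=a_iF,\ \ \eta'_ya'_i=a'_iG^{T}\ \text{for all }i\bigr\}.
\]
These conditions force $F\in\mathfrak a$ and $G\in\mathfrak b$. Adding the same scalar to $\xi_y$ and $\eta_y$ preserves the conditions and the cubic, and so does adding one to $\xi_z$ and $\eta'_y$. So we may take $F$ and $G$ to be exactly of the displayed forms. By Lemma \ref{lem:core}, (E2) and (E3), we may then replace $\xi$ by the pair $(F,G)$, subject to \eqref{eq:commute}, and $c(\xi)$ by zero.

A torus acts on $Z(Q)$ by scaling the summands of $Q$ and by \eqref{eq:torus}, with $\sigma_\lambda=1$ on $V^k/E$. For fixed $F$, the condition on $\eta$ prescribes $\eta_y$ on the stable subspace $\sum\im a_i$. The prescribed operator commutes with the torus. So (E2) lets us restrict to fixed $\eta$. Such an $\eta$ is block diagonal. On $V^k/E$ it is determined by $F$ and has $\eta_x=\eta_z=0$. On the $i$th copy of $\Delta$ it is an arbitrary element of $Y_0\cup Y_1$ with parameter $t_i$. The same holds for $\eta'$, with parameter $t'$.

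Now stratify according to which of $t_1,\dots,t_j,t'$ vanish. Replace $U$ by $U/t$ if $t\ne0$, and $U'$ by $U'/t'$ if $t'\ne0$. Each stratum becomes a product of copies of $Y_0$ and $Y_1$ with one of the sets
\[
 \Sigma_{ab}=\{(U,U')\in(aA+\mathcal L)\times(bA+\mathcal L):\ aU'=bU,\ UU'=0\},\qquad a,b\in\{0,1\}.
\]
Here $\Sigma_{00}$ is a cone and $\Sigma_{10}\simeq\Sigma_{01}\simeq\mathcal A$, so these three have Euler characteristic $1$. Also $\Sigma_{11}\simeq\Sigma$.

By Lemma \ref{lem:six} and (E4), the strata with $t'=0$ contribute $(1-3)^j$. If $t'\ne0$, then $t_2=\dots=t_j=0$, and these strata contribute $-3(1-3\chi(\Sigma))$. Therefore
\[
 e(M)=(-2)^j-3+9\chi(\Sigma).
\]
This proves the theorem. \qed

\section{Ideals with large and with prescribed values}\label{sec:values}

In this section we supply the matrix systems needed for Theorem \ref{thm:growth}. Near a disjoint union the Hilbert scheme is \'etale locally a product, so $(-1)^n\nu_{X_n}$ is multiplicative under disjoint unions \cite{B}, \cite{BF}. In particular, adding reduced points does not change it.

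\subsection{Many solutions: the proof of (1) in Theorem \ref{thm:growth}}

\begin{lemma}\label{lem:many}
For every $b\ge1$ there is a matrix system of size $\rho=16b$ and complexity $5$ with exactly $2^{16b^2}$ solutions.
\end{lemma}
\begin{proof}
Consider pairs of matrices $\mathbf A,\mathbf B$ of sizes $p\times l$ and $l\times q$. Those with $\mathbf{AB}=0$ and $\operatorname{rank}\mathbf B=w$ form a set of codimension
\begin{equation}\label{eq:codim}
 (l-w)(q-w)+pw .
\end{equation}

Take general $A_1,\dots,A_5$ of size $15b\times\rho$ and $B_1,\dots,B_5$ of size $\rho\times\rho$. Put $\mathcal L=\{U:\sum A_iUB_i=0\}$. The defining linear map is surjective, since this is already so for a single term of maximal rank. Hence $\dim\mathcal L=16b^2$.

We claim that every nonzero $U\in\mathcal L$ has rank greater than $12b$. Fix $U$ of rank $u$ with $1\le u\le12b$, and factor it through $\C^u$. The condition $U\in\mathcal L$ becomes $\mathbf{AB}=0$ with $(p,l,q)=(15b,5u,\rho)$, where $(\mathbf A,\mathbf B)$ is a surjective linear function of the $A_i,B_i$. If $w\ge3u$, then \eqref{eq:codim} is at least $45bu$. If $w<3u$, it is at least $\rho\min(2u,15b)$. Both numbers are at least $u(2\rho-u)$. The matrices of rank $u$ up to scaling have dimension $u(2\rho-u)-1$, so the claim follows.

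Thus $U^2$ has rank $l>8b$ for every nonzero $U\in\mathcal L$. Take $A,C$ of sizes $4b\times\rho$ and $\rho\times4b$. By \eqref{eq:codim} with $p=q=4b$, the condition $AU^2C=0$ on $(A,C)$ has codimension at least $16b^2>\dim\PP(\mathcal L)$. So for general $A,C$, the $16b^2$ quadratic forms $AU^2C$ on $\mathcal L$ have no common zero except $0$. They define a finite map of degree $2^{16b^2}$. For general $D$, the system
\[
 \sum_{i=1}^5A_iUB_i=0,\qquad AU^2C=D
\]
therefore has $2^{16b^2}$ solutions. We make the constants square by adding zero rows and columns.
\end{proof}

Theorem \ref{thm:systems} with $j=1$ gives an ideal of colength $O(b^{3/2})$ at which the Behrend function has absolute value $9\cdot2^{16b^2}-5$. Given $n$, take $b=\lfloor c'n^{2/3}\rfloor$ for a small constant $c'>0$, and add reduced points to reach length $n$. This proves the first inequality. The second follows from \eqref{eq:behrend}, and the third is Theorem \ref{thm:formula}(2). \qed

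\subsection{Prescribed values: the proof of (2) in Theorem \ref{thm:growth}}
For $l\ge1$ put $q=2^l+1$ and $\rho=q^l$. We index rows and columns by $\Gamma=(\Z/q)^l$. The next lemma adapts F.~Behrend's sets without three-term progressions \cite{FB}, and their use by Ruzsa--Szemer\'edi \cite{RSz}.

\begin{lemma}\label{lem:entrywise}
The entrywise product of two $\rho\times\rho$ matrices $U,U'$ is computed by a system of complexity $2^{O(l)}$, in which all auxiliary unknowns are polynomial functions of $U,U'$.
\end{lemma}
\begin{proof}
An element of $\mathrm{GL}_2(\Z/q)$ acts on $\Gamma\times\Gamma$, and so permutes the entries of a matrix. This permutation is a composite of $l$ maps, each acting on one row digit and the corresponding column digit. Each of those maps is a sum of $q^2$ terms $AUB$. So the permutation has complexity $2^{O(l)}$.

Represent digits by $0,\dots,q-1$. Partition $\Gamma$ according to the sum of the squares of the digits and the set of positions with digit less than $q/2$. There are at most $2^llq^2$ classes. Suppose $b,b_1,b_2$ lie in one class $\mathcal C$ and $b_1+b_2=2b$ in $\Gamma$. Each digit of $b_1+b_2-2b$ has absolute value less than $q$, so the equality holds in $\Z^l$. The three points lie on a sphere, hence $b_1=b_2=b$.

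Define matrices
\[
 \widetilde U(i,i+b)=U(i,b)\,1_{\mathcal C}(b),\qquad
 \widetilde U'(i+b,i+2b)=U'(i,b)\,1_{\mathcal C}(b).
\]
For $b\in\mathcal C$ we get $(\widetilde U\widetilde U')(i,i+2b)=U(i,b)\,U'(i,b)$. Multiplication by $1_{\mathcal C}(b)$ is right multiplication by a constant matrix. The three changes of indices lie in $\mathrm{GL}_2(\Z/q)$, since $q$ is odd. Summing over the classes proves the lemma.
\end{proof}

\begin{lemma}\label{lem:prescribed}
Every integer of absolute value at most $2^{\rho^2}$ equals $\chi(\Sigma)$ for a system of size $\rho$ and complexity $2^{O(l)}$.
\end{lemma}
\begin{proof}
Number the entries of a matrix $1,\dots,\rho^2$, row by row. Shifting the entries by one place is a sum of two terms $AUB$. Fix a binary word $(\epsilon_a)$ of length $\rho^2$. For unknown matrices $(u_a)$ and $(w_a)$, impose
\[
 u_a^2=u_a,\qquad w_1=1,\qquad w_{a+1}=w_a\bigl(1-(u_a-\epsilon_a)^2\bigr),\qquad w_au_a(1-\epsilon_a)=0 .
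\]
By Lemma \ref{lem:entrywise} this system has complexity $2^{O(l)}$. The entry $w_a$ records whether $u$ and $\epsilon$ agree before position $a$. So the solutions are the binary words $u$ that are lexicographically at most $\epsilon$. Their number can be any integer from $1$ to $2^{\rho^2}$.

For negative values, take the product with the curve $\theta(\theta-1)\theta'=1$, which has Euler characteristic $-1$. This needs two more unknown matrices, each with a single free entry. For the value $0$, use the equation $1=0$.
\end{proof}

For $j=1,2,3$, the numbers $(-2)^j-3$ are $4,1,7$ modulo $9$. So Theorem \ref{thm:systems} and Lemma \ref{lem:prescribed} show the following. Every $k\equiv1\pmod3$ with $|k|\le2^{\rho^2}$ equals $(-1)^{n'}\nu_{X_{n'}}(I)$ for a homogeneous ideal $I$ of colength $n'\le2^{C'l}\rho^{3/2}$, where $C'$ is a constant.

Given $n$, let $l$ be maximal with $2^{C'l}\rho^{3/2}\le n-24$. Since $\log_2\rho=l^2+O(1)$, we have $l=O(\sqrt{\log n})$, and increasing $l$ by one multiplies $\rho$ by $2^{O(l)}$. Hence
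\[
 \rho^2\ge n^{4/3}e^{-O(\sqrt{\log n})}.
\]
Adding a disjoint copy of the length-$24$ scheme of \cite{JKS} changes the sign of the value. Adding reduced points then brings the length to $n$. Thus both $k$ and $-k$ are values of $\nu_{X_n}$, which completes the proof. \qed

\end{document}
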